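\documentclass[11pt,pra,aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Critical speed, radiation, and reflectionless potentials for wide flat-top solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We prove that a wide flat-top soliton of the nonlinear Schr\"odinger equation with dual nonlinearity, scattered by a weak barrier of arbitrary shape, switches from full reflection to full transmission at an explicit critical speed. This speed is independent of the soliton width and exceeds the usual energy-balance value by an unbounded factor. On both sides of the transition, the fraction of kinetic energy lost to radiation tends to zero. We calculate the leading loss in reflection exactly and give a criterion for it to vanish. P\"oschl-Teller and Gaussian barriers never meet the criterion, while an explicit logarithmic family of barriers meets it at a prescribed speed. The results hold for soliton width $L$ and potential strength $\delta$ with $L^{-1}\ll\delta\ll L^{-3/4}$.
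\end{abstract}

\maketitle

\section{Introduction}

A soliton that meets an external potential can survive the collision almost intact. In the best known example, a bright soliton of the nonlinear Schr\"odinger equation (NLSE) is fully reflected by a P\"oschl-Teller well below a critical speed and fully transmitted above it \cite{lee,ernst,khawaja}. Scattering without radiation is called reflectionless, whichever way the soliton leaves.

Al Sakkaf and Al Khawaja \cite{source} extended this picture to flat-top solitons. They proposed a family of reflectionless potentials on the basis of a formal expansion, and their simulations showed a sharp transition. Later numerical and variational work found similar transitions for quantum droplets \cite{hu,debnath,otajonov}. In these studies the critical speed is calculated from an energy balance, and it decreases as the flat top widens. Debnath, Khan, and Malomed \cite{debnath} also observed that the threshold for rebound from a deep well becomes independent of the norm, and attributed this to the front of the droplet. Rigorous results cover solitons of fixed size, which follow Newton's law in weak or slowly varying potentials \cite{fgjs,hz} and are reflected by repulsive potentials when slow \cite{caliaro}. A single flat-top edge is known to be orbitally stable \cite{hkp}. We know of no theorem on the scattering of flat-top solitons whose width tends to infinity.

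Three questions therefore remain: 1) Can the sharp transition be proved for such solitons, and at what speed does it occur? 2) How much radiation is produced? 3) For which potentials does it vanish? We answer them for weak potentials. For any barrier $V\ge0$, in the units of Section \ref{solsec}, the critical speed is
\begin{equation}
v_c=\frac2c\,\max_b\int V(b+x)\,\kappa(x)\,dx,
\label{vc}
\end{equation}
where $c$ is the speed of sound in the flat top and $\kappa$ is the density gradient across its edge. Below $v_c$ the soliton is reflected even though its kinetic energy is far larger than the energy needed to climb the barrier.

The reason is that a wide soliton is compressible. Its front edge stops, a compression wave crosses the flat top and returns, and the soliton leaves with reversed velocity. This is Saint-Venant's classical picture of the impact of an elastic rod \cite{goldsmith}, and the reduction of elastic impact to a delay equation is also known \cite{szalai}. Sound modes of a flat top with free edges were found in Ref.~\cite{tylutki} (see also Ref.~\cite{alotaibi}), and the acoustic limit of the NLSE on a uniform background was justified in Ref.~\cite{bds}. Here we derive the rod dynamics from the NLSE, with error bounds valid through the whole collision, and use it to obtain the radiation law and the potentials for which its leading term vanishes.

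Section \ref{solsec} introduces the solitons and the states close to them. Section \ref{edgesec} derives the motion of the edges. Section \ref{scatsec} proves the sharp transition, and Section \ref{refsec} calculates the radiation and constructs the reflectionless potentials. Section \ref{concsec} summarizes the results and their limits.

\section{Family of solutions and nearby states}
\label{solsec}

The NLSE with dual nonlinearity is
\[
i\Psi_t=-g_1\Psi_{xx}-g_2|\Psi|^n\Psi-g_3|\Psi|^{2n}\Psi+V\Psi,\qquad g_1,g_2>0>g_3,
\]
with $n$ a positive integer. The case $n=2$ is the cubic-quintic equation of Ref.~\cite{source}, and $n=1$ is the droplet equation of Refs.~\cite{hu,debnath}. Put $\omega_*=(n+1)g_2^2/[(n+2)^2|g_3|]$ and
$\Psi=[(n+2)\omega_*/g_2]^{1/n}e^{i\omega_*t}\,u(x\sqrt{\omega_*/g_1},\omega_*t)$. In the new variables,
\begin{equation}
iu_t=-u_{xx}+W'(|u|^2)\,u+\delta\,U(x)\,u,\qquad W(\rho)=\rho\,(1-\rho^{n/2})^2,
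\label{nlse}
\end{equation}
where $\delta U$ is the scaled potential. We fix a nonzero real $C^1$ function $U$ with $|U|+|U'|\le Ce^{-\lambda|x|}$, and take $0<\lambda<1$ without loss of generality.

Write $A=|u|$, $\rho=A^2$, $j=\operatorname{Im}(\bar uu_x)$, and
\[
L=\int\rho\,dx,\qquad P=\int j\,dx,\qquad k=P/L,\qquad \cE=\int\left[|u_x|^2+W(\rho)\right]dx .
\]
Equation (\ref{nlse}) is globally well posed in $H^1$ and conserves $L$ and $\cE+\delta\int U\rho$ \cite{cazenave}. Its solutions obey, in the sense of distributions,
\begin{equation}
\rho_t+2j_x=0,\qquad j_t+\Pi_x=-\delta U'\rho,\qquad \Pi=2|u_x|^2+p(\rho)-\tfrac12\rho_{xx},
\label{laws}
\end{equation}
with $p=\rho W'-W$. In particular $\dot P=F:=-\delta\int U'\rho$. Near $\rho=1$ we have $p=\frac12c^2(\rho-1)+O((\rho-1)^2)$, where $c=n$ is the speed of sound.

\medskip\noindent{\bf Flat-top soliton and kink.}
For $U=0$ the solitons are $Q(x-x_0-vt)\,e^{i[vx/2-(\mu+v^2/4)t]}$, where
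\[
Q^n=\frac{1-\mu}{1+\sqrt\mu\,\cosh(n\sqrt{1-\mu}\,x)},\qquad 0<\mu<1 .
\]
For $n=2$, $\mu=1+\gamma$ in the notation of Ref.~\cite{source}. As $\mu\to0$ the norm is $L=n^{-1}\ln(1/\mu)+O(1)$, which is also the width. From now on $Q$ denotes the soliton of norm $L$. Its edges approach the kink
\[
K(x)=(1+e^{nx})^{-1/n},\qquad K'=-g(K),\qquad g(A)=A(1-A^n).
\]
We set $\kappa=-(K^2)'$, which is positive with unit integral, and $A_{a,b}(x)=K(a-x)K(x-b)$.

The radiated energy is the excess over an exact soliton with the same norm and momentum,
\begin{equation}
\cR=\cE(u)-\cE(Q)-P^2/L .
\end{equation}
It counts both emitted waves and sound left inside the soliton. The following lemma shows that it controls the shape of $u$.

\medskip\noindent{\bf Lemma 1.} {\it There is $\epsilon_0>0$ such that, for large $L$, every $u$ with norm $L$ and $\cE(u)\le\cE(Q)+\epsilon_0$ has edges $a<b$ for which $f=A-A_{a,b}$ satisfies
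\begin{equation}
I:=\|f\|_{H^1}^2+\int\frac{(j-k\rho)^2}{\rho}\,dx\lesssim|\cR|+\mu L+m^2 .
\label{coerc}
\end{equation}
Here $m=\max(0,1-\max A)\lesssim L^{-1/2}$. Moreover $P^2/L\le\cE(u)-\cE(Q)+O(1/L)$.}

\medskip\noindent{\it Proof.} The bound on $m$ follows from $W\ge m^2\rho$. Since $W=g(A)^2$, we have $4\int_0^{\max A}|g|\le\cE$, so $A$ is bounded. Choose $x_*$ with $A(x_*)=1-m$. Put $G(A)=\int_0^Ag$ and $h=A_x+\operatorname{sgn}(x-x_*)\,g(A)$. Completing the square as in Ref.~\cite{bogomolny} gives
\[
\cE=\frac{P^2}{L}+\int\frac{(j-k\rho)^2}{\rho}\,dx+\|h\|_2^2+4G(1-m),
\]
and $G(1-m)=G(1)-O(m^2)$. From $Q'^2=g(Q)^2-\mu Q^2$ we get $\cE(Q)=2\int Q'^2+\mu L\le4G(1)+\mu L$. Hence
\[
\|h\|_2^2+\int\frac{(j-k\rho)^2}{\rho}\,dx\le\cR+\mu L+Cm^2 .
\]
This proves the bound on $P$ and shows that $h$ is small.

Let $b$ be the largest and $a$ the smallest point where $A=K(0)$. For $x>x_*$, the difference $r=A-K(x-b)$ solves $r'=-\Omega r+h$ with $r(b)=0$, where $\Omega$ is a bounded difference quotient of $g$. Recall that $g'(0)=1$ and $g'(1)=-n$. As long as $|r|$ is below a fixed small constant, we therefore have $\Omega\ge1/2$ for $x>b+C$ and $\Omega\le-1/2$ for $x<b-C$. Integrating away from $b$ in either direction gives
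\[
|r(x)|\lesssim\int e^{-|x-x'|/2}|h(x')|\,dx'\lesssim\|h\|_2 .
\]
By continuity this holds for all $x>x_*$, and so $\|r\|_{H^1(x_*,\infty)}\lesssim\|h\|_2$. The same argument applies to $A-K(a-x)$ for $x<x_*$. At $x_*$, both kinks are within $C(\|h\|_2+m)$ of $1$. Replacing them by their product thus changes the profile by $O(\|h\|_2+m)$ in $H^1$. $\square$

\medskip\noindent{\bf Scattering regime.}
We fix $s>0$, let the incident speed be $v=s\delta$, and take the limit
\begin{equation}
\delta\to0,\qquad \Lambda:=\delta L\to\infty,\qquad \vartheta:=\delta^{1/3}\Lambda\to0 .
\label{regime}
\end{equation}
All $O(\cdot)$ and $o(\cdot)$ symbols refer to this limit, and constants depend only on $n$, $U$, and $s$. Sound crosses the soliton and returns in the time $T=2L/c$. The initial state is the exact soliton with speed $v$ and front edge at
\[
b(0)=-d,\qquad d=vT/4=s\Lambda/(2c)\to\infty .
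\]
Its momentum is $P_0=s\Lambda/2$ and its kinetic energy is $P_0^2/L=s^2\delta\Lambda/4$.

Since $\|u\|_\infty^2\lesssim1+\cE$, energy conservation keeps $u$ bounded. It also gives
\begin{equation}
\cR(t)=\frac{P_0^2-P(t)^2}{L}+\delta\int U\,[\rho(0)-\rho(t)]\,dx .
\label{balance}
\end{equation}
Thus $\cE(u)-\cE(Q)\lesssim\delta\Lambda\to0$, and Lemma 1 applies at all times. It yields
\begin{equation}
|P|\lesssim\Lambda,\qquad I+\int\frac{j^2}{\rho}\,dx\lesssim\delta\Lambda,\qquad I\lesssim\delta\left(1+\big||P|-P_0\big|\right).
\label{apriori}
\end{equation}
At $t=0$ we have $\cR=0$ and $m^2\lesssim\mu$, so $I(0)$ is exponentially small in $L$. We will often use $\Lambda\sqrt{\delta\Lambda}=\vartheta^{3/2}\to0$.

\medskip\noindent{\bf Centre and force.}
Let $X=L^{-1}\int\Theta\rho$, where $\Theta(x)$ is $x$ clipped at $\pm4L$. We have $\int|\rho-A_{a,b}^2|\lesssim\sqrt{LI}$ and $\int A_{a,b}^2=b-a+O(1)$. While $[a,b]\subset[-3L,3L]$, we also have $\int_{|x|>4L}|j|\lesssim\delta\Lambda$. It follows that
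\begin{equation}
\dot X=\frac{2P}{L}+O(\delta^2),\qquad b,\,a=X\pm\frac L2+O(1+\sqrt{LI}).
\label{centre}
\end{equation}
The inclusion holds whenever $|X|\le2L$, which covers every time interval considered below.

Define the edge averages of the potential,
\begin{equation}
y(b)=\frac2c\int U(b+x)\kappa(x)\,dx,\qquad y_-(a)=\frac2c\int U(a-x)\kappa(x)\,dx .
\end{equation}
They and their derivatives are $O(e^{-\lambda|\cdot|})$. Up to an exponentially small error, $A_{a,b}^2=K^2(x-b)+K^2(a-x)-1$. Integration by parts then gives
\begin{equation}
\frac{2F}{c\,\delta}=y_-(a)-y(b)+O(\sqrt{\delta\Lambda}).
\label{force}
\end{equation}

\section{Motion of the edges}
\label{edgesec}

We need two dynamical facts. The first describes an edge near the potential. The second shows that the potential exerts almost no drag while it lies inside the flat top.

\medskip\noindent{\bf Lemma 2.} {\it Suppose $|b(t_0)|\lesssim\Lambda$. Then, for $t_0\le t\le t_0+2T$,
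\begin{equation}
b(t)=b(t_0)+\frac{2P(t_0)}{L}(t-t_0)+Z(t)+\frac2c\left[\int_{t_0}^tF+2\int_{t_0}^{\max(t_0,\,t-T)}F\right]+O(\vartheta),
\label{edge}
\end{equation}
where $Z(t_0)=0$ and $|Z(t)-Z(\tilde t)|\lesssim\sqrt{I(t_0)\,|t-\tilde t|}$. The same statement holds with $a$ in place of $b$.}

\medskip\noindent The second integral is the echo from the far edge. The term $Z$ is the effect of the sound already present at $t_0$.

\medskip\noindent{\it Proof.} The statement for $a$ follows from that for $b$ by $x\to-x$. Set $t_0=0$ and $J=[-L,0]$. By (\ref{apriori}) and (\ref{centre}), both edges stay within $C\Lambda$ of the ends of $J$ until time $2T$. Introduce the length $\ell=\delta^{2/3}L$, for which
\[
\Lambda\ll\ell\ll L,\qquad \Lambda^2/\ell=\delta\Lambda L/\ell=\sqrt{\ell\delta\Lambda}=\vartheta .
\]

We test (\ref{laws}) against a smoothed Green function of the wave equation on $J$. Let $S$ be smooth, odd, and nondecreasing, with $S(\xi+2L)=S(\xi)+1$, $S=1/2$ on $[\ell,2L-\ell]$, and $|S^{(i)}|\lesssim\ell^{-i}$ for $i=1,2,3$. For fixed $t$ and $0\le t'\le t$, put $\xi_\pm=c(t-t')\pm x$ and
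\[
\varphi=S(\xi_+)+S(\xi_-),\qquad \psi=1+S(\xi_+)-S(\xi_-).
\]
Then $\varphi_{t'}=-c\psi_x$ and $\psi_{t'}=-c\varphi_x$. At both ends of $J$ we have $\varphi_x=0$, while $\psi=1$ at $x=0$ and $\psi=0$ at $x=-L$. For $i=1,2,3$,
\begin{equation}
\int_0^t|\partial_x^i\varphi|\,dt'\lesssim\ell^{1-i},\qquad \int_0^t|\varphi_x|\,dt'\lesssim\frac{\operatorname{dist}(x,\partial J)}{\ell}.
\label{phibounds}
\end{equation}
The second bound follows from the first with $i=2$.

Let $\zeta$ be a smooth cutoff on the scale $L$, equal to $1$ on $[-2L,L]$ and supported in $[-3L,2L]$. Define
\[
M(t')=\int\zeta\left[\varphi j+\frac c2\,\psi\,(\rho-1_J)\right]dx .
\]
Equations (\ref{laws}) give
\begin{equation}
\dot M=\int\zeta\varphi_x\Sigma-\frac12\int\zeta\varphi_{xxx}\rho-\delta\int\zeta\varphi U'\rho+O(\delta\Lambda/L),
\label{Mdot}
\end{equation}
where $\Sigma=2|u_x|^2+p-\frac12c^2(\rho-1_J)$. The last term collects the derivatives of $\zeta$, which are supported far from the soliton.

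Let $\omega(x)=\min\{1,\exp[C\Lambda-\operatorname{dist}(x,\partial J)]\}$. The terms linear in $\rho-1$ cancel in $\Sigma$ inside $J$, and $p=O(\rho)$ outside. Therefore
\[
|\Sigma|\lesssim\omega+f^2+f_x^2+j^2/\rho,\qquad |\rho-1_J|\lesssim\omega+|f| .
\]
We now integrate (\ref{Mdot}) in time, using (\ref{apriori}) and (\ref{phibounds}). The first term contributes $O(\Lambda^2/\ell+\delta\Lambda L/\ell)=O(\vartheta)$. In the second term, the parts $1_J$, $\omega$, and $|f|$ of $\rho$ contribute $O(1/\ell)$, $O(\Lambda/\ell^2)$, and $O(L\ell^{-5/2}\sqrt{\delta\Lambda})$. All three are $O(\vartheta)$.

In the third term, replacing $\varphi(t',x)$ by $\varphi(t',0)$ costs $O(\delta)$. Except on a set of times of measure $O(\ell)$, $\varphi(t',0)$ equals $1$ for $t-t'<T$ and $3$ for $t-t'>T$. The exceptional set costs $O(\delta\ell)=O(\vartheta)$. Thus
\begin{equation}
M(t)=M(0)+\int_0^tF+2\int_0^{\max(0,\,t-T)}F+O(\vartheta).
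\label{Mint}
\end{equation}

It remains to evaluate $M$ at the two ends. We have $|A_{a,b}^2-1_J|\lesssim\omega$ and $|\psi_x|\lesssim1/\ell$. At any time, therefore,
\[
\int\zeta\psi\,(A_{a,b}^2-1_J)=b+C_n+O(\vartheta),\qquad C_n=\int(K^2-1_{x<0})\,dx .
\]
At $t'=t$ we have $\varphi=0$, and $\psi$ vanishes on $[-2L+\ell,-\ell]$. Hence $\int\zeta\psi(\rho-A_{a,b}^2)=O(\sqrt{\ell\delta\Lambda})$, and $M(t)=\frac c2[b(t)+C_n]+O(\vartheta)$.

At $t'=0$ we have $\int_J\varphi\,dx=ct$, so $k\int\zeta\varphi\rho=kct+O(\delta\Lambda)$. This gives $M(0)=kct+\frac c2[b(0)+C_n+\tilde Z(t)]+O(\vartheta)$, with
\[
\tilde Z(t)=\int\zeta\left[\frac2c\,\varphi\,(j-k\rho)+\psi\,(\rho-A_{a,b}^2)\right]_{t'=0}dx .
\]
The evaluation at $t'=t$ shows that $\tilde Z(0)=O(\vartheta)$. Because $S$ is monotone, changing $t$ to $\tilde t$ changes $\zeta\varphi$ and $\zeta\psi$ by $O(|t-\tilde t|^{1/2})$ in $L^2$. So $Z=\tilde Z-\tilde Z(0)$ has the stated property, and (\ref{Mint}) becomes (\ref{edge}). $\square$

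\medskip\noindent{\bf Lemma 3.} {\it Let $R=\delta^{-1/3}$. Suppose that $I\lesssim\delta$, $a\le-2R$, and $b\ge2R$ on a time interval of length $O(L/\delta)$. Then $P$ changes by $O(\vartheta)$ on that interval.}

\medskip\noindent{\it Proof.} On $|x|\le R$, put $\eta=\rho-1$, $w=j/\rho$, and $e_1=\eta^2+\eta_x^2+w^2$. The hypotheses give $\int_{-R}^Re_1\lesssim\delta+Rk^2\lesssim\delta$ and $|\eta|\lesssim\sqrt\delta$. As $u$ has no zeros there, we may divide (\ref{nlse}) by $u$ to obtain
\begin{equation}
w_t+B_x=-\delta U',\qquad B=w^2+W'(\rho)-[(\ln A)_x]^2-(\ln A)_{xx}.
\label{bern}
\end{equation}
Here $B=\frac12(c^2\eta-\eta_{xx})+q_1+\partial_x^2q_2$ with $|q_1|+|q_2|\lesssim e_1$. Let $\zeta$ now be a cutoff on the scale $R$, equal to $1$ on $[-R/2,R/2]$ and supported in $[-R,R]$.

We first remove the part of the force that is linear in $\eta$. The function $H=c^{-1}e^{-c|x|}*U$ solves $c^2H-H''=2U$. It decays like $e^{-\lambda|x|}$ together with three derivatives, and $\int H'U=0$. Testing (\ref{bern}) with $\zeta H$ and using $F=-\delta\int U'(\rho-1)$ gives
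\begin{equation}
\left|\frac d{dt}\left(P+\delta\int\zeta Hw\right)\right|\lesssim\delta\int_{-R}^Re^{-\lambda|x|}e_1\,dx+\delta e^{-\lambda R/2}.
\label{normal}
\end{equation}

Next we bound the right side by a virial identity of the kind used for dark solitons \cite{bgs}. Since $j-w=\eta w$, equations (\ref{laws}) and (\ref{bern}) give $(\eta w)_t+(\Pi-B)_x=-\delta U'\eta$. Expansion in $\eta$ yields
\[
\Pi-B=\tfrac34\eta_x^2+w^2+\tfrac14c^2\eta^2+o(1)\,e_1-\partial_x^2\left[\left(\tfrac14+o(1)\right)\eta^2\right].
\]
Test with $\chi=\zeta\chi_0$, where $\chi_0=\tanh(\lambda x/2)$. We have $|\chi_0'''|\le\lambda^2\chi_0'$, $\lambda<c$, and $\chi_0'\gtrsim e^{-\lambda|x|}$. For some $c_1>0$, therefore,
\[
c_1\int_{-R}^Re^{-\lambda|x|}e_1\,dx\le\frac d{dt}\int\chi\eta w+C\left(\delta/R+\delta^{3/2}\right).
\]
The time integral of the right side is $O(\delta+L/R+L\sqrt\delta)$. Multiplication by $\delta$ turns this into $O(\vartheta)$. In (\ref{normal}), the remaining terms contribute $\delta|\int\zeta Hw|\lesssim\delta^{3/2}$ and $Le^{-\lambda R/2}$, which are smaller. $\square$

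\section{Reflection and transmission of wide flat-top solitons}
\label{scatsec}

Define two nonnegative numbers,
\begin{equation}
s_c=\sup y,\qquad s_0=\max\{\sup(-y),\ \sup(-y_-)\}.
\end{equation}
For a barrier, $s_0=0$ and $s_c\delta$ is the speed (\ref{vc}). For a well, $s_c=0$.

\medskip\noindent{\bf Theorem 1.} {\it Let $s>s_0$, and take the limit (\ref{regime}).

(i) If $s<s_c$, the soliton is reflected. Its front edge satisfies $b=O(1)$ for $T/4\le t\le5T/4$. At $t_{\rm out}=3T/2$ we have $b=-d+O(1)$ and $P=-P_0+O(1)$.

(ii) If $s>s_c$, the soliton is transmitted. At a time $t_{\rm out}=(1+o(1))L/v$ we have $a=d+O(\sqrt\Lambda)$ and $P=P_0+O(1)$.

In both cases, at $t_{\rm out}$, $\cR=O(\delta)$ and $I=O(\delta)$. Thus the radiated fraction of the kinetic energy and the relative change of speed are $O(1/\Lambda)$. The norm on the other side of $x=0$ is $o(1)$, out of a total $L$.}

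\medskip\noindent The final assertions follow from (i), (ii), (\ref{balance}), and (\ref{apriori}). We prove (i) and (ii) in turn.

\medskip\noindent{\bf Approach of the front edge.}
Use the slow time $\tau=\delta(t-T/4)$ and put $\tau_e=\delta T=2\Lambda/c$. Let $\Phi(\tau)=(2/c)(P-P_0)$, extended by zero before the initial time $\tau=-\tau_e/4$. Apply Lemma 2 with $t_0=0$, where $Z$ is exponentially small. For $\tau\le5\tau_e/4$ it gives $b=\beta+O(\vartheta)$, with
\begin{equation}
\beta(\tau)=s\tau+\Phi(\tau)+2\Phi(\tau-\tau_e).
\label{delay}
\end{equation}
The rear edge is at a distance of order $L$ from the potential. After the initial time, (\ref{force}) therefore becomes
\begin{equation}
\Phi'=-y(\beta)+O\left(\vartheta e^{-\lambda|\beta|}+\sqrt{\delta\Lambda}\right).
\label{phieq}
\end{equation}
In particular $\Phi'=-y(\beta)+o(1)$, and $\beta$ is uniformly Lipschitz. Also, on any subinterval,
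\begin{equation}
\int|\Phi'|\,d\tau\le C\int e^{-\lambda|\beta|}\,d\tau+o(1).
\label{var}
\end{equation}
The delayed term in (\ref{delay}) vanishes for $\tau<3\tau_e/4$.

Choose $r>0$ with $|y|\le s/4$ on $(-\infty,-r]$. Then $\beta'\ge s/2$ until $\beta$ first reaches $-r$, at a time $\tau_0\le\tau_e/4$. By (\ref{var}), $\Phi(\tau_0)=O(1)$, and so (\ref{delay}) gives $\tau_0=O(1)$. Consequently
\begin{equation}
|\Phi(\tau)|+|\Phi'(\tau)|\le Ce^{-\lambda s|\tau|/2}+o(1),\qquad\tau\le0 .
\label{approach}
\end{equation}

\medskip\noindent{\bf Full reflection, $s_0<s<s_c$.}
Choose $\beta_*$ with $y(\beta_*)>s$. By (\ref{approach}), there is a constant $r'$ such that
\[
2|\Phi'(\tau-\tau_e)|\le\min\{s/4,\ [y(\beta_*)-s]/2\}\qquad\text{for }\tau\le\tau_e-r'.
\]
During this time, $\beta'>0$ whenever $\beta=-r$, and $\beta'<0$ whenever $\beta=\beta_*$. Hence $\beta\in[-r,\beta_*]$ on $[\tau_0,\tau_e-r']$. By the Lipschitz bound, $\beta=O(1)$ on all of $[0,\tau_e]$. Equations (\ref{delay}) and (\ref{approach}) then give
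\[
\Phi(\tau)=-s\tau+O(1),\qquad0\le\tau\le\tau_e .
\]

Insert this in the delayed term of (\ref{delay}). For $\tau_e\le\tau\le5\tau_e/4$ we find
\begin{equation}
\beta(\tau)=-s(\tau-\tau_e)+\Phi(\tau)-\Phi(\tau_e)+O(1).
\label{leave}
\end{equation}
Since $\Phi'\le s_0+o(1)$, this implies
\begin{equation}
\beta(\tau)\le C-\tfrac12(s-s_0)(\tau-\tau_e).
\label{escape}
\end{equation}
By (\ref{var}), $\Phi(\tau)-\Phi(\tau_e)=O(1)$. At $\tau=5\tau_e/4$, equation (\ref{leave}) now gives $\beta=-d+O(1)$. The momentum is $P=P_0-\frac12cs\tau_e+O(1)=-P_0+O(1)$. This proves (i).

\medskip\noindent{\bf Full transmission, $s>\max(s_0,s_c)$.}
We follow the front edge, the flat top, and the rear edge across the potential.

{\it Front edge.} Before the echo arrives, $\beta'=s-y(\beta)+o(1)\ge(s-s_c)/2$. By (\ref{var}), $\Phi=O(1)$. At $t_1=T/2$ we thus have $P=P_0+O(1)$ and $b=d+O(1)$. By (\ref{apriori}) and (\ref{centre}), $X(t_1)=-L/2+d+O(\sqrt\Lambda)$.

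{\it Flat top.} Consider $t\ge t_1$ for as long as $|P-P(t_1)|\le1$ and $X\le L/2-d$. Then $I\lesssim\delta$ and $\dot X=(1+o(1))v$. With $D=L/2-|X|$, equation (\ref{centre}) gives $\min(b,-a)\ge D/2\ge d/4$.

The times with $D\le4R$ have total length $O(R/\delta)$. By (\ref{force}), they change $P$ by at most
\[
C\left(e^{-\lambda d/4}+R\sqrt{\delta\Lambda}\right)=C\left(e^{-\lambda d/4}+\vartheta^{1/2}\right)=o(1).
\]
The times with $D\ge4R$ form one interval, on which Lemma 3 applies. Hence $|P-P(t_1)|=o(1)$, and the bound $|P-P(t_1)|\le1$ is never saturated. The centre therefore reaches $L/2-d$ at a time $t_2=(1+o(1))L/v$. At that time $I\lesssim\delta$ and $a=-d+O(\sqrt\Lambda)$.

{\it Rear edge.} Apply Lemma 2 to $a$ on $[t_2,t_2+T/2]$, where there is no echo. By (\ref{force}), $2F/c\ge-\delta(s_0+o(1))$. For $\tilde t<t$ in this interval, we obtain
\begin{align*}
a(t)-a(\tilde t)&\ge(s-s_0-o(1))\,\delta(t-\tilde t)-C\sqrt{\delta(t-\tilde t)}-o(1)\\
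&\ge\tfrac12(s-s_0)\,\delta(t-\tilde t)-C'.
\end{align*}
So $a$ spends a time $O(1/\delta)$ in each unit interval, and (\ref{force}) gives $\int|F|\,dt\lesssim1+\Lambda\sqrt{\delta\Lambda}\lesssim1$. Thus $P=P_0+O(1)$ throughout. At $t_{\rm out}=t_2+T/2$, equation (\ref{centre}) gives $X=L/2+d+O(1)$ and $a=d+O(\sqrt\Lambda)$. This proves (ii). $\square$

\medskip
For example, for $n=2$ we have $\kappa=\frac12\sech^2x$, and the barrier $\delta\sech^2x$ has $v_c=2\delta/3$. For any barrier, the energy balance $Lv^2/4=\delta\int U$ would instead give $v=2\delta\,(\int U/\Lambda)^{1/2}$. The true critical speed is larger by a factor of order $\sqrt\Lambda$.

Case (ii) also applies to wells. In particular, it covers the potentials of Ref.~\cite{source} at small amplitude. In this regime their special shape is not needed for the radiated fraction to vanish.

\section{Reflectionless potentials}
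\label{refsec}

The shape of the potential does matter for the coefficient of $\delta$ in $\cR$, which we now calculate. For $s_0<s<s_c$, let $\beta_\infty$ be the smallest root of $y=s$, and assume $y'(\beta_\infty)>0$. The arrival and the departure of the front edge are described by
\begin{align}
\beta_1'&=s-y(\beta_1),&\beta_1(\sigma)-s\sigma&\to0\quad(\sigma\to-\infty),\label{b1}\\
\beta_2'&=s-2y(\beta_1)-y(\beta_2),&\beta_2(\sigma)&\to\beta_\infty\quad(\sigma\to-\infty).\label{b2}
\end{align}

\medskip\noindent{\bf Theorem 2.} {\it Under these assumptions, (\ref{b1}) and (\ref{b2}) have unique solutions, and the reflected soliton satisfies
\begin{equation}
\frac{\cR(t_{\rm out})}{\delta}\longrightarrow\Gamma(s):=\frac c2\int_{-\infty}^\infty\left[y(\beta_1)+y(\beta_2)-s\right]^2d\sigma .
\label{gamma}
\end{equation}
In case (ii) of Theorem 1, once the front edge has passed,
\begin{equation}
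\frac{\cR(3T/4)}{\delta}\longrightarrow\frac c2\int_{-\infty}^\infty\frac{y(x)^2}{s-y(x)}\,dx>0 .
\label{gammat}
\end{equation}}

\noindent{\it Proof.} Equation (\ref{b1}) is autonomous, and the condition at $-\infty$ fixes the time shift. Its solution increases to $\beta_\infty$. By (\ref{delay}), (\ref{phieq}), and (\ref{approach}), $\beta\to\beta_1$ and $\Phi'\to-y(\beta_1)$ locally uniformly.

For small $\epsilon>0$, repeat the trapping argument of Section \ref{scatsec} with the end points $\beta_\infty\pm\epsilon$. It gives $|\beta-\beta_\infty|\le\epsilon$ on $[r_\epsilon,\tau_e-r_\epsilon]$ for a constant $r_\epsilon$. The functions $\beta(\tau_e+\cdot)$ are locally bounded and uniformly Lipschitz, and every subsequential limit therefore solves (\ref{b2}). There is only one solution, because the difference of two would grow as $\sigma\to-\infty$, where $y'>0$. Thus $\beta(\tau_e+\cdot)\to\beta_2$. By (\ref{escape}), $\beta_2\to-\infty$ at least linearly as $\sigma\to\infty$.

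Equation (\ref{delay}) now gives
\[
\Phi(\tau_e+\sigma)+s\tau_e\longrightarrow\beta_2(\sigma)-2\beta_1(\sigma)+s\sigma .
\]
The right side has derivative $-y(\beta_2)$, so it has a limit $\Delta$ as $\sigma\to\infty$. By (\ref{var}) and (\ref{escape}), the variation of $\Phi$ after $\tau_e+\sigma$ is at most $o(1)$ plus a term exponentially small in $\sigma$. Hence $P(t_{\rm out})=-P_0+c\Delta/2+o(1)$. At $t=0$ and $t=t_{\rm out}$ we have $\int U\rho=o(1)$. Equation (\ref{balance}) then gives $\cR/\delta\to cs\Delta/2$.

To identify $\Delta$, put $\Xi=y(\beta_1)+y(\beta_2)-s$ and $Y(x)=\int_{-\infty}^xy$. Equations (\ref{b1}) and (\ref{b2}) give
\[
(\beta_2-\beta_1+s\sigma)'=-\Xi,\qquad[Y(\beta_1)+Y(\beta_2)]'=-s\,\Xi-\Xi^2 .
\]
The first bracket runs from $\beta_\infty$ to $\beta_\infty+\Delta$, so $\int\Xi=-\Delta$. The second tends to $Y(\beta_\infty)$ at both ends, so $\int\Xi^2=s\Delta$. This proves (\ref{gamma}).

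In case (ii), $d\beta=(s-y+o(1))\,d\tau$ up to $t=3T/4$. At that time $\Phi\to-\int y/(s-y)\,dx$ and $\int U\rho\to\int U=\frac c2\int y$. Substitution in (\ref{balance}) gives (\ref{gammat}). The integral is positive because $U\ne0$ and $\hat\kappa(0)=1$ with $\hat U$ analytic, so $y\not\equiv0$. $\square$

\medskip
Equation (\ref{gammat}) shows that every nonzero potential, including the wells of Ref.~\cite{source}, generates sound of order $\delta$ during transmission. In reflection, the sound emitted on departure can cancel the sound emitted on arrival. We call $U$ {\it reflectionless at speed $s$} if $\Gamma(s)=0$, so that $\cR(t_{\rm out})=o(\delta)$.

\medskip\noindent{\bf Theorem 3.} {\it Let $s_0<s<s_c$ and suppose $y'>0$ on $(-\infty,\beta_\infty]$. On this half-line, express the logarithmic derivative as a function of the height, $y'/y=q(y)$. Then $U$ is reflectionless at speed $s$ if and only if
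\begin{equation}
q(z)=q(s-z)\qquad\text{for }0<z<s .
\label{criterion}
\end{equation}}

\noindent{\it Proof.} The function $z(\sigma)=y(\beta_1(\sigma))$ increases from $0$ to $s$ and solves $z'=q(z)\,z\,(s-z)$.

If $\Gamma=0$, then $\Xi=0$, and (\ref{b2}) reduces to $\beta_2'=y(\beta_2)-s$. Since $\beta_2\to-\infty$ as $\sigma\to\infty$, we have $\beta_2(\sigma)=\beta_1(\sigma_0-\sigma)$ for some $\sigma_0$. So $z(\sigma)+z(\sigma_0-\sigma)=s$, and differentiation gives (\ref{criterion}).

Conversely, assume (\ref{criterion}) and choose $\sigma_0$ with $z(\sigma_0/2)=s/2$. The functions $z(\sigma)$ and $s-z(\sigma_0-\sigma)$ solve the same equation and agree at $\sigma_0/2$, so they coincide. It follows that $\beta_1(\sigma_0-\sigma)$ solves (\ref{b2}). By uniqueness it equals $\beta_2$, and $\Xi=0$. $\square$

\medskip\noindent{\bf Log-concave barriers.}
Suppose $U\ge0$ is log-concave, as are the P\"oschl-Teller and Gaussian barriers. The kernel $\kappa=2K^2(1-K^n)$ is log-concave, and convolution preserves log-concavity \cite{prekopa}. So $y'/y$ is nonincreasing. It is analytic because $\kappa$ is bounded and analytic in a strip, and it is not constant because $y$ decays at both ends. Hence it is strictly decreasing, Theorem 3 applies, and (\ref{criterion}) fails. These barriers have $\Gamma(s)>0$ for every $0<s<s_c$. In particular, the bound $\cR=O(\delta)$ of Theorem 1 is sharp.

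\medskip\noindent{\bf An explicit reflectionless family.}
Let $n=2$, $U_0>0$, and $0<\pi\nu/2<\alpha<\pi/2$. Consider the positive, exponentially decaying barrier
\begin{equation}
U(x)=U_0\ln\frac{\cosh\nu x-\cos(\alpha+\pi\nu/2)}{\cosh\nu x-\cos(\alpha-\pi\nu/2)} .
\label{family}
\end{equation}
It is the integral of $U_0\sin\alpha'/(\cosh\nu x-\cos\alpha')$ over $|\alpha'-\alpha|\le\pi\nu/2$. We use the Fourier transforms
\[
\int\frac{\sin\alpha\;e^{-i\xi x}\,dx}{\cosh\nu x-\cos\alpha}=\frac{2\pi}{\nu}\,\frac{\sinh[(\pi-\alpha)\xi/\nu]}{\sinh(\pi\xi/\nu)},\qquad
\hat\kappa(\xi)=\frac{\pi\xi/2}{\sinh(\pi\xi/2)} .
\]
Integration over $\alpha'$ multiplies the first transform by $(2\nu/\xi)\sinh(\pi\xi/2)=\pi\nu/\hat\kappa(\xi)$. Therefore
\[
y(x)=\frac{y_1}{\cosh\nu x-\cos\alpha},\qquad y_1=\pi\nu U_0\sin\alpha ,
\]
and
\[
q(z)^2=\nu^2\left(1+\frac{2z\cos\alpha}{y_1}-\frac{z^2\sin^2\alpha}{y_1^2}\right).
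\]
This parabola is symmetric about $z=y_1\cos\alpha/\sin^2\alpha$. By Theorem 3, the barrier (\ref{family}) is reflectionless at exactly one subcritical speed $s_*$:
\begin{equation}
s_*=2\pi\nu U_0\cot\alpha,\qquad s_c=\pi\nu U_0\cot(\alpha/2).
\end{equation}
Their ratio is $s_*/s_c=1-\tan^2(\alpha/2)$. Any pair of speeds $0<s_*<s_c$ can thus be realized by a choice of $\alpha$, $\nu$, and $U_0$.

\section{Conclusions}
\label{concsec}

We have proved that every weak barrier separates full reflection from full transmission of a wide flat-top soliton at the speed (\ref{vc}). A reflected soliton stays in contact with the barrier for one round trip of sound. In either outcome, the radiated fraction of the kinetic energy is $O(1/\Lambda)$. The same conclusions hold for wells and sign-changing potentials when $s>s_0$.

The leading radiation in reflection is given by (\ref{gamma}). It is positive for all log-concave barriers, and it vanishes for the barriers (\ref{family}) at their design speed.

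These results are asymptotic in the regime (\ref{regime}), and they follow the soliton until it has moved a distance of order $\Lambda$ away from the potential. They do not cover thin-top solitons or the deep wells simulated in Ref.~\cite{source}. The cases $s=s_c$ and $s\le s_0$ also remain open. In the latter, an attractive part of the potential can hold an edge, and the outcome may depend on sound emitted much earlier in the collision.

\end{document}
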